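# Universes without inaccessibles: the strength of type theory with impredicative propositions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider dependent type theory with W-types, infinitely many universes and an impredicative type of propositions. Aczel posed the problem of determining its strength. The known upper bound is ZFC with inaccessible cardinals. We show that the theory is equiconsistent with Zermelo set theory together with the cumulative hierarchy along the provable well-orders of its predicative part. Excluded middle, extensionality and quotients do not change this strength.

We also show that ZF proves the theory consistent after adding choice on the lowest universe, and with it large elimination of accessibility on that universe. So the restriction left open in Carneiro's recent proof of Con(ZF) in type theory makes the theory strictly weaker than ZF. The models use computable codes, one kind of which adapts Levy's broad numbers.

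## 1. Introduction

The type theories of Lego, Rocq and Lean combine inductive types and universes with an impredicative type Prop. Aczel [1] set out to determine the strength of this combination. The best previous results are as follows.

* The types-as-sets model gives the upper bound ZFC + {there are n inaccessibles : n < ω} (Werner [18], Aczel [1]). The bound is sharp if the type theory has choice in every universe [18, 5].
* Rathjen [15] solved the case of one predicative universe together with Aczel's type of sets. That theory has the strength of Zermelo set theory with V_τ for every τ below the Bachmann–Howard ordinal. In 2015 he described the general problem as open, with infinitely many inaccessibles as the upper bound [16].
* Carneiro [6] showed in 2026 that two universes and excluded middle prove Con(ZF), provided the accessibility *proposition* Acc eliminates into types. His proof uses Acc on a large carrier. He left open the strength of the theory in which carriers are restricted to the lowest universe.

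Let P₀ be intensional Martin-Löf type theory with W-types, universes U₀ : U₁ : …, and an impredicative Prop. Let P be its classical extensional version with quotients. Aczel's system lies between the two. Let Ch₀ be a global choice operator on U₀. Precise definitions are in §2.

**Theorem A.** ZFC proves that P + Ch₀ has a model in which N is ω, Prop has two elements, and function types in U₀ contain all functions. Hence ZF proves that P + Ch₀ is consistent. If ZF is consistent, P + Ch₀ does not prove Con(ZF).

Ch₀ gives large elimination of Acc for carriers in U₀ (Lemma 1). So Carneiro's restricted theory is strictly weaker than ZF, even with infinitely many universes.

Without Ch₀, countably many iterations of the power set suffice. This remains true after adding *broad types*, the type-theoretic form of Levy's Broad Infinity. Over ZFC, Broad Infinity is equivalent to Mahlo's principle [12], and the standard model of such inductive-recursive types uses a Mahlo cardinal [8].

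**Theorem B.** ZF proves that P with broad types has a model in which N is ω, predicates are arbitrary subsets, and every type belongs to V_λ for one countable ordinal λ.

The third theorem answers Aczel's problem. Informally, Z_K is Zermelo set theory with V_α for each recursive ordinal α that is provably well-founded in the predicative part of P₀.

**Theorem C.** P and Z_K prove the same sentences of second-order arithmetic. Every theory between P₀ and P is equiconsistent with Z_K.

We do not determine the exact strength of P + Ch₀. Nor do we treat unrestricted elimination of Acc in the absence of excluded middle.

**Method and credits.** Levy [12] generates trees by the rule "every time we construct a new element, we gain a new arity". He bounds a generated class by showing that its derivations form a set. Our codes for types resemble his trees, and the code Br(G) adapts them to model broad types, but we require every tuple of subtrees to be given by a program. The codes then form a set without any large cardinal assumption. The height of a code bounds the rank of every type it describes. Propositions carry no computational information, so impredicativity creates no new codes.

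Codes must behave well even under false propositional hypotheses. For this we use total potential realizers, as in Kreisel's modified realizability [11], with an error value and coercions between codes (compare [14, 3]). Recursive models of universes go back to Aczel and Beeson [4]. Our closure rule for broad codes follows Kahle and Setzer [10]. Sets of candidate realizers come from Diller and Nahm [7] and Rathjen [15].

## 2. The theories

**P** is extensional Martin-Löf type theory with the following structure.

* There are cumulative universes U₀ : U₁ : …, and every type lies in one of them.
* Each universe contains N and 2, and is closed under Π, Σ, W and quotients by Prop-valued relations. These types eliminate into every universe.
* Prop : U₀. Every p : Prop is a type in U₀, and any two of its elements are equal.
* The types 0, 1 and a =_A b are propositions. So is Π(x:A).p(x), for every type A and every family p of propositions.
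* The type 0 eliminates into all types. Equality reflection, propositional extensionality and Π(p:Prop).¬¬p → p hold.

The other connectives and the inductive predicates are defined impredicatively. Thus P contains all the primitives to which [5] reduces Lean's inductive types, except large elimination of Acc. Second-order arithmetic is expressed using N and N → Prop.

**P₀** is the intensional theory with Π, Σ, 0, 1, 2, N, W and the universes, together with a type Prop : U₀ of small types closed under arbitrary Π. It has no further axioms.

**Ch₀** is a constant of type Π(A:U₀).¬¬A → A.

**Lemma 1.** In P + Ch₀, let A : U₀ and R : A → A → Prop. Then Acc_R eliminates into every universe, with its computation rule.

*Proof.* In W(x:A).Σ(y:A).R y x, consider the trees in which, hereditarily, the child at position y has label y. Let D(x) : U₀ be the type of those with root label x.

By induction, D(x) has at most one element and implies Acc_R(x). Conversely, Acc_R(x) implies ¬¬D(x), by induction on accessibility with Ch₀ selecting the subtrees. Applying Ch₀ once more gives an isomorphism between Acc_R(x) and D(x). Transfer W-recursion along it. ∎

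**Broad types.** Suppose we have a type S in any universe, an element s₀ : S, and

> A(s) : U_i,  B(s,m) : U_i,  F(s,m,ψ) : S,

for s : S, m : A(s) and ψ : B(s,m) → S. The rule gives X : U_i and T : X → S, with constructors

> begin : X,  build(x,m,φ) : X  for x : X, m : A(Tx), φ : B(Tx,m) → X.

The equations for T are

> T(begin) = s₀,  T(build(x,m,φ)) = F(Tx, m, T∘φ).

There is the usual dependent eliminator into every universe, with recursive calls at x and at each φ(y). These are Levy's broad numbers, with the signature at x computed from Tx.

**Set theories.** Let K_m be CZF + REA together with the existence of inaccessible sets I₀ ∈ … ∈ I_m. Here *inaccessible* means regular and a transitive model of CZF + REA; see [1, 2]. Put K = ⋃_m K_m. We use the following result of Aczel [1]; see also [17].

> For each m there is k such that the type W(X:U_k).X interprets K_m under propositions-as-types, in P₀ without Prop.

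For a relation ≺ on ω given by a Σ⁰₁ formula, let Rk(≺) be the sentence

> there is a function h on ω such that a ≺ b implies h(a) ∈ h(b).

The classical theory **Z_K** consists of:

* Zermelo set theory with Foundation;
* "for each ordinal α, both ω·α and V_α exist, and every set lies in some V_α";
* each sentence Rk(≺) that is provable in K.

## 3. Codes and values

### 3.1 Computation

We compute on V_κ in one of two settings.

1. Take κ = ω. Programs are indices of partial recursive functions on V_ω.
2. In ZFC, put α* = (2^{|α|+ℵ₀})⁺. Programs are indices, with a parameter, for set recursion [13] relative to α ↦ α*. Application is a definable partial operation. By Replacement, there is a limit ordinal κ > ω such that V_κ is closed under it. We use only programs in V_κ.

Both settings have constants, rudimentary operations, composition, definition by cases, a universal program, λ-abstraction and the recursion theorem. Also, if g is defined on every member of E ∈ V_κ, then ⋃_{a∈E} g(a) is computable from g and E.

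Programs that produce values will produce *sets of outcomes*. Write E ⊑ X to mean that E is defined and is a nonempty subset of X. A set written where a value is expected stands for each of its members in turn, and the results are collected. For example, g(E) = ⋃_{a∈E} g(a). We sometimes write v for {v}. Programs that produce codes produce single codes.

### 3.2 Codes

Codes and values are tagged tuples in V_κ, and ⊥ is a further tag. We define sets of codes C₀ ⊆ C₁ ⊆ …. Each code e has an *extension* [e] ⊆ V_κ containing ⊥.

A *signature* is a pair (d,f), where d is a code and f is a program such that f(a) is a code for every a ∈ [d]. The set C_i is generated by the following rules, using codes and signatures from C_i.

| Code | Condition | Extension, besides ⊥ |
|---|---|---|
| Nat | none | num(n), for n < ω |
| Or(s) | s ∈ V_κ is a set of codes | all members of [e], for e ∈ s |
| u(j) | j < i | quote(l,e,t,α), for l ≤ j, e ∈ C_l, t ⊆ [e], t ∈ V_κ, α < κ |
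| Σ(d,f) | (d,f) is a signature | pair(a,b), for a ∈ [d], b ∈ [f(a)] |
| Π(d,f) | (d,f) is a signature | fun(d,g), where g(a) ⊑ [f(a)] for all a ∈ [d] |

There is one further rule. For a program G, let Y be the least set containing ⊥ and closed under this condition:

> if z ∈ Y, G(z) is a signature (d,f), a ∈ [d], and g(b) ⊑ Y for all b ∈ [f(a)], then node(z, a, fun(f(a),g)) ∈ Y.

If G(z) is a signature for **every** z ∈ Y, then Br(G) is a code with extension Y.

Formally, we build C_i in transfinite stages, using at each stage the codes already built. Once the condition for Br(G) holds, adding codes changes neither the condition nor Y. So extensions never change, and C_i ⊆ C_{i+1} with the same extensions. The stages stabilize because V_κ is a set. Thus C_i is closed under all the rules.

The *immediate subcodes* of a code are:

* for Or(s), the members of s;
* for u(j), the members of C_j;
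* for Σ(d,f) and Π(d,f), the codes d and f(a), for a ∈ [d];
* for Br(G), these same codes for each signature G(z), z ∈ Y.

This relation is well-founded. Let |e| be the rank of e in it.

A *value* is a member of Val = ⋃_e [e]. A program p is *total* if p(v₁,…,v_n) ⊑ Val for all values v₁,…,v_n.

A value other than ⊥ lies in the extension of a code whose constructor corresponds to its tag. Pairs of values are values. The components of a pair or a node are values.

Put One = Or(∅) and quote(l,e) = quote(l,e,∅,0). The last two components of a quote are used only in §5. For a set E ∈ V_κ of values, define the single code

> cd_i(E) = Or({e : quote(l,e,t,α) ∈ E for some l ≤ i, t, α}) ∈ C_i.

### 3.3 Coercion

Use the recursion theorem to define programs app and π. Put

> app(fun(d,g), a) = g(π_d(a)),

and app(v,a) = {⊥} if v has another tag. Put π_e(⊥) = {⊥}. On other arguments:

* π_Nat(num(n)) = {num(n)}.
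* π_{Or(s)}(v) = {⊥} ∪ ⋃_{e∈s} π_e(v).
* π_{u(j)}(v) = {v} if v = quote(l,e,t,α) with l ≤ j.
* π_{Σ(d,f)}(pair(a,b)) = ⋃_{a′∈π_d(a)} pair(a′, π_{f(a′)}(b)).
* π_{Π(d,f)}(v) = {fun(d, λa.π_{f(a)}(app(v,a)))} if v has tag fun.
* π_{Br(G)}(node(z,a,v)) = M_G(z,a,v).

Here M_G(z,a,v) is the set of all

> node(z′, a′, fun(f(a′), λb.π_{Br(G)}(app(v,b))))

with z′ ∈ π_{Br(G)}(z), (d,f) = G(z′) and a′ ∈ π_d(a). In all remaining cases, π_e(v) = {⊥}.

**Lemma 2.** For every code e and value v, we have π_e(v) ⊑ [e].

*Proof.* We show that π_e sends [e′] into [e] *and* that π_{e′} sends [e] into [e′], both in the sense of ⊑. Use induction on e, with a side induction on e′.

If either code is an Or, apply the induction hypothesis to its members. Otherwise, if the constructors differ, the result is {⊥}. The cases Nat and u are immediate.

In the remaining cases, the main hypothesis supplies coercions in both directions between the immediate subcodes of e and those of e′. By symmetry it suffices to treat π_e. The Σ case follows at once.

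Let e = Π(d,f), e′ = Π(d′,f′) and v = fun(d′,g). Fix a ∈ [d]. Then π_{d′}(a) ⊑ [d′]. For each outcome a′ we have g(a′) ⊑ [f′(a′)], and hence π_{f(a)}(g(a′)) ⊑ [f(a)]. This is the condition for membership in [e].

Let e = Br(G) and e′ = Br(G′). Use a further induction on the generation of node(z,a,fun(k,g)) in [e′]. It gives π_e(z) ⊑ [e], so each G(z′) is a signature (d,f). The main hypothesis gives π_d(a) ⊑ [d], and π_k(b) ⊑ [k] for b ∈ [f(a′)]. Hence every member of g(π_k(b)) was generated earlier, and π_e sends it into [e]. So M_G(z,a,fun(k,g)) ⊑ [e]. ∎

It follows that app is total. It also follows that M_G(z,a,v) ⊑ [Br(G)] for every code Br(G) and all values z, a, v.

## 4. The model

### 4.1 Assemblies and bounds

An *assembly* A is a set |A| with a relation ⊩ ⊆ Val × |A| under which every element has a realizer. For a set E of values, E ⊩ x means that **some** member of E realizes x.

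Put ρ(e) = κ + ω·|e|. A code e *bounds* A if

1. A ∈ V_{ρ(e)+ω}, and
2. v ⊩ x implies π_e(v) ⊩ x.

Three observations will be used repeatedly.

* An assembly bounded by an immediate subcode of e belongs to V_{ρ(e)}.
* If |A| ⊆ V_{ρ(e)+1}, then condition 1 holds.
* If some member of s bounds A, then Or(s) bounds A.

Let 𝒰_i be the assembly whose elements are the assemblies bounded by codes in C_i. The realizers of A are the values quote(l,e,t,α) such that l ≤ i and e bounds A.

The carrier of 𝒰_i is a subset of V_{ρ(u(i))}, and π_{u(i)} fixes its realizers. So u(i) bounds 𝒰_i, and 𝒰_i is an element of 𝒰_{i+1}. If E ⊩ A in 𝒰_i, then cd_i(E) bounds A.

A *context* is an assembly Γ. A function γ ↦ x_γ on |Γ| is *tracked* if there is a total program p such that r ⊩ γ implies p(r) ⊩ x_γ. A *type* over Γ is a family (A_γ) that is tracked into some 𝒰_i. A *term* is a tracked section. A *substitution* is a tracked map. The extended context Γ.A consists of the pairs (γ,x), realized by pair(r,a) where r ⊩ γ and a ⊩ x. These data form a category with families [9].

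Every operation below is defined pointwise in γ and does not depend on trackers. It therefore commutes strictly with substitution, and all equations are equations between sets. What has to be checked is that the results are tracked.

Write p_A for a tracker of A, and similarly for other types and terms. We suppress the pairing of their arguments.

### 4.2 Sums and products

Let A be a type over Γ and B a type over Γ.A, both of level i. For a value r, put

> d = cd_i(p_A(r)),  f = λa.cd_i(p_B(r,a)).

By totality, (d,f) is a signature in C_i for **every** value r. If r ⊩ γ then, dropping γ from the notation,

> (∗) d bounds A, and f(a) bounds B_x whenever a ⊩ x.

Every x ∈ |A| has a realizer in [d], obtained by applying π_d. So A and all the B_x are bounded by immediate subcodes of Σ(d,f), and likewise of Π(d,f).

The **sum** consists of the pairs (x,y), realized by pair(a,b) with a ⊩ x and b ⊩ y. It is bounded by Σ(d,f). The rank condition follows from the previous paragraph. For condition 2, take a′ ∈ π_d(a) realizing x and apply (∗). Hence r ↦ quote(i,Σ(d,f)) tracks the sum. Pairing and projections have the obvious trackers, which return ⊥ on a wrong tag.

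For the **product**, say that v realizes φ ∈ ∏_x |B_x| if

> a ⊩ x implies app(v,a) ⊩ φ(x).

The carrier consists of the realized functions, in Aczel's encoding [1]:

> lam φ = {(x,w) : x ∈ |A|, w ∈ φ(x)}.

This encoding is injective for a fixed domain. We usually write φ for lam φ.

For a total program p, put

> Λ(p) = fun(d, λa.π_{f(a)}(p(a))).

By Lemma 2, this belongs to [Π(d,f)]. Suppose that (∗) holds and that a ⊩ x implies p(a) ⊩ φ(x). Then Λ(p) ⊩ φ. Indeed, given a ⊩ x, some a′ ∈ π_d(a) realizes x, and then π_{f(a′)}(p(a′)) ⊩ φ(x).

Consequently r ↦ Λ(λa.p_t(r,a)) tracks the abstraction of a term t. Application is tracked by app.

Taking p = λa.app(v,a) shows that π_{Π(d,f)} preserves realizers with tag fun. A value with any other tag behaves under app exactly like ⊥, so such realizers are preserved too. Each lam φ is a subset of V_{ρ(Π(d,f))}. Thus Π(d,f) bounds the product, and r ↦ quote(i,Π(d,f)) tracks it.

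### 4.3 Numbers, propositions and quotients

Interpret N by ω, with num(n) ⊩ n, and 2 by its subassembly {0,1}. Both are bounded by Nat. Their eliminators are tracked by primitive recursion and by cases, returning ⊥ on other values.

There are two *propositions*: the empty assembly, and {∅} with every value as a realizer. Prop is the set of these two assemblies, again with every value realizing each element. The code One bounds Prop and both propositions. Every map into Prop is tracked, and so is every section of a family of propositions. The inclusion of Prop in 𝒰₀ is tracked by the constant quote(0,One).

Suppose every B_x is a proposition. If one of them is empty, so is the product. Otherwise the only element of the product is lam(x ↦ ∅) = ∅. Every value realizes this element, since app is total. So the product is literally a proposition, whatever the level of A. This is impredicativity.

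Interpret 0, 1 and equality by the corresponding propositions. Proof irrelevance, equality reflection, propositional extensionality and excluded middle hold. A context containing a proof of 0 is empty, which validates elimination from 0.

The quotient of A consists of the classes of the generated equivalence relation. A class is realized by the realizers of its members. Every bound for A bounds the quotient. The quotient map is tracked by the identity. A function induced on the quotient has the same tracker as the original function.

### 4.4 Broad types

Let S, s₀, A, B, F be as in §2, with S of level j. Fix γ and drop it from the notation. Put

> mk(x,m,φ) = ({0} × x) ∪ {(1,m)} ∪ ({2} × lam φ).

Generate triples (z,x,s) by two rules.

**(B0)** The triple (⊥, ∅, s₀) is generated.

**(B1)** Suppose that:

* (z,x,s) is generated, and a ⊩ m in A(s);
* φ and ψ are functions on |B(s,m)|, and ψ is realized in B(s,m) → S;
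* node(z,a,v) is a value;
* whenever b ⊩ y, the triple (w, φ(y), ψ(y)) is generated for some w ∈ app(v,b).

Then (node(z,a,v), mk(x,m,φ), F(s,m,ψ)) is generated.

Every middle component is a subset of V_{ρ(u(i))}, so this is an inductive definition on a set. By induction, the middle component determines the last. Indeed, mk(x,m,φ) determines x and m, hence s, hence φ, hence ψ.

Let X consist of the middle components. For each generated triple (z,x,s), put z ⊩ x and T(x) = s. Interpret begin by ∅ and build by mk. The equations for T hold by construction.

For a value v = fun(k,g) and a program H, write

> H∘v = fun(k, λb.H(g(b))).

Then app(H∘v, b) = H(app(v,b)).

**The code.** Given any value r, put σ = cd_j(p_S(r)). Define programs τ and G by

> τ(⊥) = p_{s₀}(r),
>
> τ(node(z,a,v)) = p_F(r, τ(z), a, (π_σ τ)∘v),
>
> G(z) = ( cd_i(p_A(r,τ(z))), λa.cd_i(p_B(r,τ(z),a)) ).

Let Y be the set generated from G as in §3.2, using the signatures of C_i. We show by induction that τ(z) ⊑ Val for all z ∈ Y. At a node with v = fun(k,g), the induction hypothesis and Lemma 2 put (π_σ τ)∘v in [Π(k, λb.σ)]. So the total program p_F is applied to values.

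Hence G(z) is a signature for every z ∈ Y. Therefore e = Br(G) belongs to C_i. It is computable from r.

**Lemma 3.** Suppose r ⊩ γ and z ⊩ x. Then x ⊆ V_{ρ(e)}, and some z′ ∈ π_e(z) satisfies z′ ⊩ x and τ(z′) ⊩ T(x).

*Proof.* Use induction on the generation of triples. The case (B0) is immediate.

In case (B1), take z′ for (z,x,s) from the induction hypothesis, and let G(z′) = (d,f). Since τ(z′) ⊩ s, the code d bounds A(s). Take a′ ∈ π_d(a) with a′ ⊩ m. Then k = f(a′) bounds B(s,m).

Both d and k are immediate subcodes of e. So m and all y ∈ |B(s,m)| lie in V_{ρ(e)}. Together with the induction hypothesis, this gives mk(x,m,φ) ⊆ V_{ρ(e)}.

Put v′ = fun(k, λb.π_e(app(v,b))), and let b ⊩ y. Some b′ ∈ π_k(b) realizes y. Some w ∈ app(v,b′) occurs in a premise (w, φ(y), ψ(y)). By the induction hypothesis, some

> w′ ∈ π_e(w) ⊆ app(v′,b)

satisfies w′ ⊩ φ(y) and τ(w′) ⊩ ψ(y).

Since σ bounds S, it follows that (π_σ τ)∘v′ realizes ψ. The outcome node(z′,a′,v′) is a value by Lemma 2, and it realizes mk(x,m,φ) by (B1). Its image under τ realizes F(s,m,ψ). ∎

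Thus e bounds X, and r ↦ quote(i,e) tracks the broad type. The map T is tracked by (r,z) ↦ τ(π_e(z)).

**The constructors.** The element begin is realized by ⊥. For build, suppose z ⊩ x, a ⊩ m and v ⊩ φ. Repeat the calculation above, using Lemma 3 in place of the induction hypothesis. It shows that T∘φ is realized, and then that M_G(z,a,v) ⊩ mk(x,m,φ). The program (r,z,a,v) ↦ M_G(z,a,v) is total, so it tracks build.

**The eliminator.** Let C be a motive of level l, with base term c₀ and step term c. Define

> H(w) = π_{cd_l(p_C(r,w))}(R(w)),
>
> R(⊥) = p_{c₀}(r),
>
> R(node(z,a,v)) = p_c(r, z, a, v, R(z), H∘v),

and let R return {⊥} on all other values.

We check that R is total, for every value r. Each node lies in some [Br(G′)], so we use induction on that extension. If v = fun(k,g), the induction hypothesis puts H∘v in

> [Π(k, λb.Or({cd_l(p_C(r,w)) : w ∈ g(b)}))].

Hence p_c is applied to values.

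Now let r ⊩ γ. Let rec be the least partial function satisfying

> rec(∅) = c₀,  rec(mk(x,m,φ)) = c(x, m, φ, rec(x), rec∘φ).

The second equation applies when its right side is defined; in particular, rec∘φ must be realized. We show by induction on generated triples that rec(x) is defined and R(z) ⊩ rec(x).

The case (B0) is immediate. In case (B1), v realizes φ. If b ⊩ y, some w ∈ app(v,b) realizes φ(y) and satisfies R(w) ⊩ rec(φ(y)). The code cd_l(p_C(r,w)) bounds C(φ(y)), so H(w) ⊩ rec(φ(y)). Hence H∘v realizes rec∘φ. The step term therefore applies, and p_c supplies the required realizer.

### 4.5 W-types, and proof of Theorem B

For W-types, use the same construction with S = 1 and three changes. Omit (B0). Omit the premise (z,x,s) of (B1), fixing z = ⊥ and x = ∅. Omit the corresponding arguments of the eliminator.

Take G to be the constant program whose value is the signature (d,f) of §4.2. The arguments above apply without τ. In particular, Br(G) bounds the W-type whenever (d,f) satisfies (∗).

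We now have a model of P with broad types in either setting of §3.1.

Take κ = ω. No choice has been used. The subcode relation is a well-founded relation on a countable set, so λ = sup_e(ρ(e)+ω) is countable. Every type belongs to V_λ. This proves Theorem B. ∎

## 5. Choice in the lowest universe

Work in the second setting of §3.1. Say that a value quote(0,e,t,α) *certifies* an assembly A if

* e bounds A;
* t contains a realizer of every element of A;
* the cardinality of |A| is at most |α|.

Let 𝒮 be the assembly of certified assemblies, with certificates as realizers. Its carrier is included in that of 𝒰₀, and u(0) bounds it.

We interpret U₀ by 𝒮, and U_i by 𝒰_i for i ≥ 1. The inclusion of 𝒮 in 𝒰₁ is tracked by the identity. All type formers, constructors and eliminators remain those of §4. We must show that 𝒮 is closed under the type formers of P, with certificates computed by total programs.

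**Merging certificates.** Given a set E ∈ V_κ of values, consider its members of the form quote(0,e,t,α). Form a new quote of level 0 from three components: the code cd₀(E), the union of {⊥} and all the sets t, and the supremum of the ordinals α.

The result is always a value. It certifies every assembly certified by some member of E.

Let A and B be a type and a dependent type, tracked into 𝒮. Given r, merge p_A(r) to obtain quote(0,d,t,α). Then merge ⋃_{a∈t} p_B(r,a) to obtain quote(0,d′,t′,α′).

If r ⊩ γ, the first quote certifies A. The second certifies **every** B_x, because every x has a realizer in t. Put f = λa.d′ and μ = max(α,α′)*. Then (d,f) satisfies (∗).

**Sums and products.** The sum is certified by

> quote(0, Σ(d,f), {pair(a,b) : a ∈ t, b ∈ t′}, μ).

The single value fun(d, λa.t′) realizes every function in ∏_x |B_x|. So the product contains all these functions, and it is certified by

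> quote(0, Π(d,f), {fun(d, λa.t′)}, μ).

**W-types.** Let G be constant with value (d,f). By set recursion, compute for ξ < μ

> t_ξ = { node(⊥, a, fun(d′, λb.({⊥} ∪ ⋃_{η<ξ} t_η))) : a ∈ t }.

By induction, t_ξ ⊆ [Br(G)].

Every element of the W-type has a realizer in some t_ξ. To see this, use induction on the tree. Its immediate subtrees have realizers at fewer than μ stages. Since μ is regular, some ξ < μ exceeds all these stages. Its label has a realizer in t, so the tree has a realizer in t_ξ.

A tree is determined by its set of finite labelled paths, so there are at most μ trees. Hence the W-type is certified by

> quote(0, Br(G), ⋃_{ξ<μ} t_ξ, μ).

**The remaining types.** A certificate for A also certifies its quotients. The types N and 2 are certified by quote(0, Nat, {num(n) : n < ω}, ω). Prop and both propositions are certified by quote(0, One, {⊥}, 2).

All the quotes constructed above are values for every value r, whether or not r realizes anything. So the trackers are total.

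**Proof of Theorem A.** The carrier of 𝒮 is a set. Choose an element of each nonempty assembly in it. This defines a section of A over the context (A : 𝒮, h : ¬¬A).

The section is tracked by the total program that reads t from the certificate and returns t ∪ {⊥}, returning {⊥} on other inputs. Its abstraction interprets Ch₀.

So ZFC proves that P + Ch₀ has the stated model. In particular, ZFC proves that every arithmetical theorem of P + Ch₀ is true. ZFC is conservative over ZF for arithmetical sentences, so ZF proves the consistency of P + Ch₀. If P + Ch₀ proved Con(ZF), then ZF would prove it too, and would be inconsistent by Gödel's second theorem. ∎

## 6. The exact strength

### 6.1 Lower bound

We interpret any finite part of Z_K in P₀, by negative translation. Choose m so that K_m proves the finitely many axioms Rk(≺) involved. Let V = W(X:U_k).X be a type that interprets K_m.

We use the standard Prop-valued reading of V [18, 1]. Define falsity as Π(p:Prop).p, and read ∃ as ¬∀¬. By recursion, put

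> sup(A,f) ≈ sup(B,g) iff (∀a ∃b. f(a) ≈ g(b)) and (∀b ∃a. f(a) ≈ g(b)),
>
> x ∈ sup(B,g) iff ∃b. x ≈ g(b).

This interprets classical Zermelo set theory with Foundation. Separation in sup(A,f) uses the index type Σ(a:A).φ(f(a)). The power set uses the index type A → Prop. Foundation follows from tree induction.

For x = sup(A,f), tree recursion defines

> rk(x) = ⋃_a (rk(f(a)) ∪ {rk(f(a))}),
>
> V_x = ⋃_a 𝒫(V_{f(a)}),
>
> ω·x = ⋃_a (ω·f(a) + ω),

where "+ ω" is defined by recursion on N. These operations respect ≈. Any operation Φ that respects ≈ has a graph on x, namely sup(A, λa.⟨f(a), Φ(f(a))⟩). This verifies the second group of axioms of Z_K.

Finally, consider an axiom Rk(≺). Its propositions-as-types interpretation is inhabited. Projecting from the Σ-types gives h : N → V such that a ≺ b implies the type-valued membership of h(a) in h(b).

By tree induction, type-valued equality and membership imply ≈ and ∈. So the graph of h witnesses Rk(≺) in the Prop-valued reading.

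Hence Con(P₀) implies Con(Z_K). In P the negative translation is redundant, and subsets of ω in V correspond to predicates N → Prop. So P proves every second-order arithmetical theorem of Z_K.

### 6.2 Upper bound

Fix a derivation in P that uses only U₀,…,U_n. Take κ = ω. Use only codes of level at most n+1, and allow Br(G) only when G is the standard constant program for a signature. By §4.5, these codes suffice for the derivation. Identify V_ω with ω recursively.

**Step 1: §3 can be carried out in K_m, for m > n+1.**

We use the standard fact that, under REA, a set of rules generates a set, with induction for arbitrary formulas [2].

At level i, generate the pairs (e,[e]) with [e] ∈ I_i by the rules of §3.2. The premises of each rule form a family in I_i, by regularity, so the rules form a set. Each new extension again belongs to I_i:

* For Nat, Or, Σ and Π, use Union and bounded Separation.
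* For Br with a constant signature, the extension is generated by a set of rules in I_i. Use REA in I_i.
* For u(j), the whole construction at level j belongs to I_{j+1}, for the same reason.

Induction shows that each code has only one extension. It also gives induction and recursion over immediate subcodes. In particular, K_m proves that there is a function h on codes satisfying

> h(e) = {h(d) : d is an immediate subcode of e}.

The proof of Lemma 2 uses only these inductions and decidable distinctions between tags. It is therefore a proof in K_m. The same holds for the totality arguments of §4 for the type formers of P. Those arguments concern programs, codes and values, and never mention assemblies.

**Step 2: two facts provable in Z_K.**

Define a Σ⁰₁ relation by

> d ≺ e iff K_m proves "e is a code and d is an immediate subcode of e".

K_{m+1} proves that I_{m+1} is a transitive model of K_m. By soundness, the function h of that model satisfies h(d) ∈ h(e) whenever d ≺ e. Extend it to ω by a ↦ ⋃{y : (a,y) ∈ h}. So K proves Rk(≺), which is therefore an axiom of Z_K. Thus **Z_K proves that ≺ has an ordinal rank function**.

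The same soundness argument proves the Σ⁰₁-soundness of K_m in K_{m+1}. This is a Π⁰₂ sentence, and Z_K proves every Π⁰₂ theorem ∀x∃y R(x,y) of K.

To see this, let (x,y+1) precede (x,y) when R(x,y′) fails for all y′ ≤ y. K proves Rk for this relation, using the least witness for x minus y, truncated at 0. In Z_K, Foundation then excludes an x with no witness. Thus **Z_K proves that K_m is Σ⁰₁-sound**.

**Step 3: the model inside Z_K.**

Work in Z_K. Repeat §4 for the type formers of P, but read each assertion

> "v is a value", "e ∈ C_i", "v ∈ [e]", "(d,f) is a signature", "p is total"

as saying that K_m proves that assertion. Let |e| be the rank of e in ≺. The construction needs three things.

First, the constructed trackers must be total in the new sense. Their totality was deduced from the totality of the given trackers, and by Step 1 these deductions take place in K_m.

Second, computations must halt and return objects of the stated kind. Suppose K_m proves that p is total and that v is a value. By Σ⁰₁-soundness, p(v) halts with a nonempty finite set E. K_m verifies this computation, so it proves that each member of E is a value. The same argument applies to Lemma 2 and to the codes returned by signatures.

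Third, the rank estimates must hold. They use only these subcodes:

* the members of s in a code Or(s);
* the provable members of C_j, below u(j);
* d and f(a′), where (d,f) is a provable signature and a′ ∈ π_d(a) for a provable value a.

K_m proves each of these subcode relations, so each is an instance of ≺.

The verifications that particular outcomes realize particular elements are unchanged. They use only the computation equations and induction on the semantic definitions.

All types now lie in V_λ, where λ = ω·(θ+2) and θ bounds the ranks in ≺. Z_K proves that V_{λ+ω} exists. Assemblies, finite contexts, generated triples and interpretations of terms are obtained inside this set and its finite iterated power sets, by Separation. Replacement is not needed.

Hence Z_K proves that the fixed derivation is sound in a model where N is ω and N → Prop contains all predicates. If its conclusion is a sentence of second-order arithmetic, Z_K proves that sentence. If its conclusion is 0, Z_K is inconsistent.

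Together with §6.1, this gives the conservation statement and the implications

> Con(Z_K) ⇒ Con(P) ⇒ Con(P₀) ⇒ Con(Z_K).

This proves Theorem C. ∎
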